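\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\kb}{\overline\kappa}
\newcommand{\Sb}{\overline S}
\newcommand{\Dd}{\Delta_{\mathrm d}}

\title[Hardy--Sobolev--Maz'ya inequalities on $\Z^N$]
{Optimal exponents and extremal functions for
Hardy--Sobolev--Maz'ya inequalities on $\Z^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the inequality
\[
 \sum_{\Z^N}|Du|^2-c_m\sum_{y\ne0}\frac{u^2}{|y|^2}
 \ge\kb\,\bigl\||y|^{-b}u\bigr\|_{\ell^q}^2
\]
for finitely supported functions $u(x,y)$ on $\Z^N=\Z^n\times\Z^m$ that vanish
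at $y=0$, where $c_m$ is the best Hardy constant. Ji and Sheng found the
dimensions in which it holds with $\kb>0$ for $q=2N/(N-2)$ and $b=0$. We first
determine, in all dimensions, every $2<q<\infty$ and $b\in\R$ for which it
holds. Then, for $b=0$, we decide whether the best constant is attained for all
but finitely many triples $(m,n,q)$. In particular, extremal functions exist at
the critical exponent when $m=1$ and $n\ge3$. Finally, for $(m,n,q)=(3,1,4)$ we
prove that the best constant equals $\pi$ and is not attained, although it is
strictly smaller than the Sobolev constant of $\Z^4$. Thus the existence theorem
of Tertikas and Tintarev does not carry over to the lattice.
\end{abstract}
\maketitle

\section{Introduction}

Let $n,m\ge1$ and $N=n+m\ge3$. Write $z=(x,y)\in\Z^n\times\Z^m$,
$\Sigma=\Z^n\times\{0\}$ and $2^*=2N/(N-2)$. The subject of this paper is the
Hardy--Sobolev--Maz'ya inequality
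\begin{equation}\label{HSM}
 Q(u):=\sum_{z\in\Z^N}|Du(z)|^2-c_m\sum_{z\notin\Sigma}\frac{u(z)^2}{|y|^2}
 \ge\kb_{m,n}(q,b)\,\bigl\||y|^{-b}u\bigr\|_q^2,
 \qquad u\in C_c(\Z^N\setminus\Sigma),
\end{equation}
where $2<q<\infty$ and $b\in\R$. Here $D_ju(z)=u(z)-u(z-e_j)$, and $u$ is
finitely supported and equal to zero on $\Sigma$. The number $c_m$ is the
largest constant for which $Q\ge0$; it does not depend on $n$
\cite[Proposition~2.3]{JS}. We let $\kb_{m,n}(q,b)\ge0$ be the best constant in
\eqref{HSM}, and abbreviate $\kb_{m,n}(q)=\kb_{m,n}(q,0)$ and
$\kb_{m,n}=\kb_{m,n}(2^*)$. We ask when the best constant is positive and when it
is attained.

\subsection{Literature review}
On $\R^N$, Maz'ya \cite{Maz} proved that the best constant $\kappa_{m,n}$ in
\[
 \int|\nabla U|^2-\frac{(m-2)^2}{4}\int\frac{U^2}{|Y|^2}
 \ge\kappa_{m,n}\|U\|_{2^*}^2,
 \qquad U\in C_c^\infty(\R^n\times(\R^m\setminus\{0\})),
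\]
is positive. Tertikas and Tintarev \cite{TT} showed that for $m\ne2$ and $N\ge4$
it is smaller than the Sobolev constant $S_N$, and deduced that it is attained.
Benguria, Frank and Loss \cite{BFL} showed that $\kappa_{1,2}=S_3$ is not
attained.

On the lattice, let $\Sb_N(q)=\inf\|Du\|_2^2/\|u\|_q^2$, the infimum being over
$0\ne u\in C_c(\Z^N)$, and let $\Sb_N=\Sb_N(2^*)$. This infimum is attained, by
Hua and Li \cite{HL} for $q>2^*$ and by He and Ji \cite{HJ} for $q=2^*$. The
Hardy constant is conveniently described by
\[
 \nu=\frac{m-2}{2},\qquad \gamma=\gamma_m=\sqrt{\nu^2-c_m},\qquad
 \alpha=\nu+\gamma .
\]
It is known that
\begin{equation}\label{gamma}
 \gamma_m=0\quad(m\le8),\qquad \frac{13}{22}<\gamma_9<\frac{14}{23},\qquad
 \gamma_m>1\quad(m\ge10).
\end{equation}
The equality is classical for $m\le2$, and is due to Lizama \cite{L1} and Alpay
\cite{Al} for $3\le m\le8$. The inequalities are
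\cite[Proposition~A.1 and Lemma~3.13]{JS}.

The closest work to ours is that of Ji and Sheng \cite{JS}, who treated
\eqref{HSM} for $q=2^*$ and $b=0$. Their main theorem says that $\kb_{m,n}>0$
exactly when $m\le8$, or $m=9$ and $n\ge14$. They also proved that
$\kb_{m,n}=\Sb_N$ is not attained if $m=2$ or $(m,n)=(1,2)$, and that
$\kb_{m,n}<\Sb_N$ in all other cases. Attainment when $0<\kb_{m,n}<\Sb_N$ is
posed as an open problem in \cite[Remark~1.5]{JS}.

\subsection{Main results}
Our first theorem gives the whole range of validity of \eqref{HSM}.

\begin{theorem}\label{T1}
Let $2<q<\infty$, $b\in\R$ and $\theta=\frac12-\frac1q$. Then
$\kb_{m,n}(q,b)>0$ if and only if
\[
 b\ge0,\qquad b+N\theta\ge1,\qquad n\theta\ge\min\{\gamma_m,1\},
\]
and at least one of the last two inequalities is strict.
\end{theorem}

Taking $b=0$ and using \eqref{gamma}, we obtain the optimal exponent.

\begin{corollary}\label{C1}
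We have $\kb_{m,n}(q)>0$ if and only if $q\ge q_{m,n}$, where
\[
 q_{m,n}=\begin{cases}
 2N/(N-2),& m\le8,\ \text{or } m=9,\ n\ge14,\\
 2n/(n-2\gamma_9),& m=9,\ 2\le n\le13,\\
 2n/(n-2),& m\ge10,\ n\ge3,\\
 \infty,& (m,n)=(9,1),\ \text{or } m\ge10,\ n\le2 .
 \end{cases}
\]
\end{corollary}

The first line contains \cite[Theorem~1.1]{JS}. The next two lines supply the
optimal remainder in dimensions where the $\ell^{2^*}$ remainder fails. In the
last case no positive remainder exists at all (Remark~\ref{crit}).

When $q_{m,n}<\infty$, attainment refers to the completion $\mathcal H$ of
$C_c(\Z^N\setminus\Sigma)$ in the norm $Q^{1/2}$. Set
\[
 (n_3,n_4,n_5,n_6,n_7,n_8)=(4,9,14,20,26,33).
\]

\begin{theorem}\label{T2}
Let $q_{m,n}\le q<\infty$.
\begin{enumerate}
\item[(i)] If $m=2$ or $(m,n)=(1,2)$, then $\kb_{m,n}(q)$ is not attained.
\item[(ii)] For all other $(m,n)$, it is attained whenever $q>q_{m,n}$.
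\item[(iii)] There is an integer $n_9$ such that $\kb_{m,n}(q_{m,n})$ is attained
in each of the following cases: $m=1$ and $n\ge3$; $3\le m\le9$ and $n\ge n_m$;
$m\ge10$ and $n\ge3$.
\end{enumerate}
\end{theorem}

Part (i) is a direct extension of the results of \cite{JS}, and is included for
completeness. In view of part (iii) and \cite{TT}, one might expect $\kb_{m,n}$
to be attained whenever $0<\kb_{m,n}<\Sb_N$. This is false.

\begin{theorem}\label{T3}
For every $0\ne u\in C_c(\Z^4\setminus\Sigma)$, where
$\Sigma=\Z\times\{0\}\subset\Z\times\Z^3$,
\[
 \sum_{z\in\Z^4}|Du(z)|^2-\frac14\sum_{z\notin\Sigma}\frac{u(z)^2}{|y|^2}
 >\pi\Bigl(\sum_{z\in\Z^4}u(z)^4\Bigr)^{1/2}.
\]
The constant is sharp, that is, $\kb_{3,1}=\pi$, and it is not attained in
$\mathcal H$.
\end{theorem}

\begin{remark}
We do not settle attainment at $q=q_{m,n}$ for the finitely many pairs
$(m,n)\ne(3,1)$ with $3\le m\le9$ and $n<n_m$. We do not compute $n_9$, and we do
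not claim that $n_3,\dots,n_8$ are optimal. For the undecided pairs with
$m\le8$, Corollary~\ref{dich} shows that either $\kb_{m,n}$ is attained or
$\kb_{m,n}=\kappa_{m,n}$.
\end{remark}

\subsection{Difficulties and ideas of the proof}
As in \cite{JS}, we begin with the ground-state transformation. For
Theorem~\ref{T1} we then average over dyadic shells in $y$ and take the Fourier
transform in $x$. This leaves an elementary inequality for sequences, which
covers the endpoints as well.

A minimizing sequence can lose compactness by moving away from $\Sigma$ or by
tending to zero uniformly. The cutoff argument of \cite{JS} excludes the first
possibility. For the second we follow the plan proposed for $m=1$ in
\cite[Remark~1.5]{JS}, which parallels the method of \cite{HJ}: the energy of
such a sequence is bounded below by a Euclidean constant. The work lies in
proving this bound without loss near $\Sigma$, and in estimating Euclidean
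constants whose values are unknown. For $m\ge10$ the limit problem lives on
$\R^n$ rather than $\R^N$.

Theorem~\ref{T3} requires a comparison with $\R^4$ that loses no constant, even
though $\Sb_4<S_4$. Interpolation has been used before to transfer Hardy
inequalities to $\Z^N$ up to a constant \cite{RS}. We use quadratic splines,
whose only cost is to replace a potential $W$ by $W+W^2/(6-W)$. We rearrange the
extra term towards $\Sigma$, where the discrete Hardy weight has less mass than
the continuous one, and absorb it with a one-sided form of the Euclidean
inequality.

Section~\ref{S2} collects preliminary facts. Theorems~\ref{T1}, \ref{T2} and
\ref{T3} are proved in Sections~\ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries}\label{S2}

\subsection{Notation}
We write $\Dd u(z)=\sum_{z'\sim z}(u(z)-u(z'))$, where $z'\sim z$ means that
$z'$ and $z$ are neighbors. Continuous variables are $(X,Y)\in\R^n\times\R^m$,
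and $t_\pm=\max\{\pm t,0\}$. The constants $c,C>0$ depend only on the fixed
parameters.

If $m=1$, then $Q$ is the sum of two forms on the half-spaces $\pm y\ge1$. Since
$q>2$, restricting to one half-space changes neither the best constant nor its
attainment. \emph{For $m=1$ we therefore always take $y\ge1$ and $Y\ge0$.}

If $\kb_{m,n}(q)>0$, then $\mathcal H$ embeds in $\ell^q$; the proof of
\cite[Lemma~2.1]{JS} applies to any $q$. Moreover $Q(|u|)\le Q(u)$, so extremal
functions and minimizing sequences may be taken nonnegative. Translating test
functions away from $\Sigma$ gives $\kb_{m,n}(q)\le\Sb_N(q)$.

Let $z_0=(0,e_1)$. Consider the function equal to $1$ at $z_0$, to $1/(2N)$ at
$k$ neighbors of $z_0$, and to $0$ elsewhere. It has $\|Du\|_2^2=2N-k/(2N)$ and
$\|u\|_q\ge1$. Taking $k=2N$ and $k=2N-1$, we get
\begin{equation}\label{test}
 \Sb_N\le2N-1,\qquad \kb_{m,n}\le T_m(n):=2N-1+\frac1{2N}-c_m .
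\end{equation}

\subsection{The ground state}
Put $\mathcal L=\Dd-c_m|y|^{-2}$ on $\Z^m\setminus\{0\}$, with functions
extended by zero at the origin. The next lemma is
\cite[Lemmas~3.5, 3.7, 3.8 and 3.12]{JS}. For $m=2$ it is trivial, with $h=1$.

\begin{lemma}\label{gs}
There is a function $h$ on $\Z^m\setminus\{0\}$ with
$c|y|^{-\alpha}\le h(y)\le C|y|^{-\alpha}$ such that, for
$u=hv\in C_c(\Z^N\setminus\Sigma)$,
\[
 Q(u)\ge\mathcal E(v):=\sum h(y)h(y')|v(x,y)-v(x',y')|^2 .
\]
The sum is over the edges of $\Z^N\setminus\Sigma$, and equality holds if
$m\ge9$. For $m=1$, $h(y)=\sqrt y$. For $m\ge3$, $\mathcal Lh(y)=0$ when
$y\ne e_1$.
\end{lemma}

We also need the exact asymptotics of $h$. For $\gamma=0$, related results are
proved in \cite{L2}.

\begin{lemma}\label{asym}
If $m\ne2$, then $|y|^\alpha h(y)$ has a limit in $(0,\infty)$ as
$|y|\to\infty$.
\end{lemma}

\begin{proof}
Let $m\ge3$. We have $|\Dd h|\le C|y|^{-\alpha-2}$, so the interior gradient
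estimate for $\Dd$ on balls of radius $|y|/2$ gives $|Dh|\le C|y|^{-\alpha-1}$.
Hence, along some $R_k\to\infty$, the functions $R_k^\alpha h(R_k\,\cdot)$
converge locally uniformly on $\R^m\setminus\{0\}$. The limit $H$ solves
$-\Delta H=c_m|Y|^{-2}H$ and is comparable to $|Y|^{-\alpha}$. Its spherical
harmonic components of degree $l\ge1$ are combinations of the powers
$r^{-\nu\pm\sqrt{\gamma^2+l(l+m-2)}}$. They are $O(r^{-\alpha})$ both at $0$ and
at $\infty$, so they vanish. The same bound forces the radial component to be
$\lambda r^{-\alpha}$, and $\lambda>0$.

The proof of \cite[Lemma~3.7]{JS} provides $A>0$ such that
$\Phi_\pm=|y|^{-\alpha}(1\mp A|y|^{-2})$ and $\Psi=|y|^{-\nu}\sqrt{\log|y|}$
satisfy $\mathcal L\Phi_-\le0\le\mathcal L\Phi_+$ and $\mathcal L\Psi\ge0$ for
large $|y|$. Fix $0<\varepsilon<\lambda$ and a large $k$. For every $\delta>0$,
\[
 (\lambda-\varepsilon)\Phi_--\delta\Psi\le h\le(\lambda+\varepsilon)\Phi_++\delta\Psi
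\]
holds for $R_k-1\le|y|\le R_k$. It also holds for all sufficiently large $|y|$,
because $|y|^\alpha\Psi\to\infty$. The comparison principle for $\mathcal L$ on
finite sets \cite[Lemma~3.4]{JS} extends it to all $|y|\ge R_k$. Now let
$\delta\to0$, then $|y|\to\infty$, and then $\varepsilon\to0$.
\end{proof}

From now on $h$ is normalized so that this limit is $1$.

\subsection{Two sharp Euclidean inequalities}
Let $\Omega_n=|\mathbb S^{n+2}|=2\pi^{(n+3)/2}/\Gamma(\frac{n+3}2)$. Then
$S_{n+2}=\frac{n(n+2)}4\Omega_n^{2/(n+2)}$ \cite{Tal}. The bound
$\Gamma(t+\frac12)\le\sqrt{2\pi}(t/e)^t$ gives
\begin{equation}\label{stir}
 \Omega_n^2\ge2\Bigl(\frac{2\pi e}{n+2}\Bigr)^{n+2},\qquad
 S_N\ge\frac{\pi e}{2}(N-2)2^{1/N}.
\end{equation}
In particular,
\begin{equation}\label{SN}
 S_3>5,\qquad S_N>\sqrt{2\pi}\,N\quad(N\ge4).
\end{equation}
On $\R^n\times\R^2$, let $r$ be the norm of the second variable. Mancini, Fabbri
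and Sandeep \cite{MFS} (see also \cite{AFT}) proved that
$v_0=((1+r)^2+|X|^2)^{-n/2}$ is extremal for
\begin{equation}\label{MFS}
 \int|\nabla v|^2\ge M_n\Bigl(\int\frac{|v|^{2+2/n}}{r}\Bigr)^{n/(n+1)},
 \qquad v\in D^{1,2}(\R^{n+2}).
\end{equation}
Since $-\Delta v_0=nv_0^{1+2/n}/r$ and $\int v_0^{2+2/n}/r=2^{-n-1}\Omega_n$, the
sharp constant is $M_n=\frac n2\Omega_n^{1/(n+1)}$. In particular
$M_1=\pi/\sqrt2$.

\section{Proof of Theorem~\ref{T1}}\label{S3}

Set $\sigma=n\theta$ and $\tau=1-m\theta-b=m/q-\nu-b$. The conditions of the
theorem become
\begin{equation}\label{cond}
 b\ge0,\qquad\sigma\ge\tau,\qquad\sigma\ge\min\{\gamma,1\},\qquad
 \text{with one of the last two strict.}
\end{equation}
Note that $\tau<1$ when $b\ge0$.

\subsection{Sufficiency}
For $j\ge0$ let $A_j=\{y:2^j\le|y|_\infty\le2^{j+1}\}$ and
$\mathcal C_j=\Z^n\times A_j$. Given $u=hv$, let $a_j(x)$ be the mean of
$v(x,\cdot)$ over $A_j$, and put
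\[
 E_j=4^{-\alpha j}\sum|v(z)-v(z')|^2,
\]
where the sum is over the edges in $\mathcal C_j\cup\mathcal C_{j+1}$.
Lemma~\ref{gs} gives $\sum_jE_j\le CQ(u)$.

\begin{lemma}\label{dyad}
For all $j\ge0$,
\begin{gather}
 \|h(v-a_j)\|_{\ell^q(\mathcal C_j)}^2\le C4^{j(1-N\theta)_+}E_j,\label{osc}\\
 \|a_{j+1}-a_j\|_2^2+4^j\|Da_j\|_2^2\le C4^{\gamma j}E_j.\label{avg}
\end{gather}
\end{lemma}

\begin{proof}
The set $A_j\cup A_{j+1}$ is a connected union of boundedly many boxes, whose
sides and successive overlaps have size comparable to $2^j$. The Poincar\'e
inequality in $y$ therefore gives
\[
 \|v-a_j\|^2_{\ell^2(\mathcal C_j\cup\mathcal C_{j+1})}\le C4^{(1+\alpha)j}E_j .
\]
Jensen's inequality gives $2^{mj}\|Da_j\|_2^2\le C4^{\alpha j}E_j$. Since
$2+2\alpha=m+2\gamma$, these two bounds imply \eqref{avg}.

Applying reflection and a cutoff on each box, we deduce from the Sobolev
inequality on $\Z^N$ that
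$\|g\|_{2^*}^2\le C(\|Dg\|_2^2+4^{-j}\|g\|_2^2)$ on $\mathcal C_j$. For
$g=v-a_j$ the right side is at most $C4^{\alpha j}E_j$. If $q\ge2^*$, we obtain
\eqref{osc} from $\|g\|_q\le\|g\|_{2^*}$. If $q<2^*$, we interpolate between
$\ell^2$ and $\ell^{2^*}$.
\end{proof}

\begin{lemma}\label{seq}
Assume \eqref{cond}. For $0<t\le\pi\sqrt n$ and any complex sequence
$(\lambda_j)_{j\ge0}$,
\[
 t^{2\sigma}\sum_j4^{(\tau-\gamma)j}|\lambda_j|^2\le C\Lambda,\qquad
 \Lambda:=\sum_j4^{-\gamma j}\bigl(|\lambda_{j+1}-\lambda_j|^2+4^jt^2|\lambda_j|^2\bigr).
\]
\end{lemma}

\begin{proof}
If $\sigma\ge1$, then $t^{2\sigma}4^{\tau j}\le C4^jt^2$ for all $j$, and we are
done. Let $\sigma<1$, so that $\gamma\le\sigma$. Let $J\ge0$ be the least integer
with $2^Jt\ge1$. For $j\ge J$ we still have
\[
 t^{2\sigma}4^{\tau j}=t^{2(\sigma-\tau)}(4^jt^2)^\tau\le C4^jt^2 .
\]
For $j<J$, telescoping from $\lambda_J$ and the Cauchy--Schwarz inequality give
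$|\lambda_j|^2\le\Lambda\sum_{i=j}^J4^{\gamma i}$. By \eqref{cond}, either
$\tau\le\sigma$ and $\gamma<\sigma$, or $\tau<\gamma=\sigma$. In both cases
$\sum_{j\le i}4^{(\tau-\gamma)j}\le C4^{(\sigma-\gamma)i}$. If $J\ge1$, then
$t<2^{1-J}$, and so
\[
 t^{2\sigma}\sum_{j<J}4^{(\tau-\gamma)j}|\lambda_j|^2
 \le C\Lambda\,4^{-\sigma J}\sum_{i\le J}4^{\sigma i}\le C\Lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of sufficiency]
Since $0<\sigma<n/2$, every $a\in C_c(\Z^n)$ satisfies
\[
 \|a\|_q^2\le C\int_{[-\pi,\pi]^n}|\xi|^{2\sigma}|\widehat a(\xi)|^2\,d\xi .
\]
This is the embedding $\dot H^\sigma(\R^n)\subset L^q(\R^n)$, applied to the
band-limited extension of $a$ and combined with the Plancherel--P\'olya
inequality. Apply Lemma~\ref{seq} with $t=|\xi|$ and
$\lambda_j=\widehat a_j(\xi)$, integrate in $\xi$, and use \eqref{avg}. We get
\[
 \sum_j\bigl\||y|^{-b}ha_j\bigr\|_{\ell^q(\mathcal C_j)}^2
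 \le C\sum_j4^{(\tau-\gamma)j}\|a_j\|_q^2\le C\sum_jE_j .
\]
As $b\ge(1-N\theta)_+$, \eqref{osc} gives
$\||y|^{-b}h(v-a_j)\|_{\ell^q(\mathcal C_j)}^2\le CE_j$. Since $q>2$, we conclude
that
\[
 \bigl\||y|^{-b}u\bigr\|_q^2\le\sum_j\bigl\||y|^{-b}u\bigr\|_{\ell^q(\mathcal C_j)}^2
 \le C\sum_jE_j\le CQ(u).\qedhere
\]
\end{proof}

\subsection{Necessity}
Suppose that $\kb_{m,n}(q,b)>0$. For $u=\delta_z$, the quotient in \eqref{HSM}
is at most $2N|y|^{2b}$, so $b\ge0$. For $u=\varphi(\cdot/R)$, with $\varphi$
smooth and compactly supported in $\{Y\ne0\}$, it is $O(R^{2(\sigma-\tau)})$, so
$\sigma\ge\tau$. This proves \eqref{cond} when $m\le8$, since then
$\gamma=0<\sigma$.

For $m\ge9$ we use the test functions of \cite[Section~3]{JS}. Let
$\eta_R(y)=\min\{1,(2-|y|/R)_+\}$. For $\phi\in C_c(\Z^n)$, the equality in
Lemma~\ref{gs} gives
\begin{equation}\label{prod}
 Q\bigl(\phi(x)\eta_R(y)h(y)\bigr)\le\|D\phi\|_2^2\,\|\eta_Rh\|_2^2
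 +CR^{-2\gamma}\|\phi\|_2^2 .
\end{equation}
Since $\gamma\ne1$, we have $\|\eta_Rh\|_2^2\le CR^{2(1-\gamma)_+}$. With
$\phi(x)=\eta_R(x)$, the right side of \eqref{prod} is
$O(R^{n-2\min\{\gamma,1\}})$. Thus
\[
 \kb_{m,n}(q,b)\le CR^{2(\sigma-\min\{\gamma,1\})}
 \Bigl(\sum_{0<|y|\le R}|y|^{-(\alpha+b)q}\Bigr)^{-2/q},
\]
and so $\sigma\ge\min\{\gamma,1\}$. If $\sigma=\tau=\min\{\gamma,1\}$, then
$\tau=\gamma$ because $\tau<1$. This means that $(\alpha+b)q=m$. The sum then
diverges as $R\to\infty$, a contradiction. Theorem~\ref{T1} is proved.\qed

\begin{remark}\label{crit}
If $q_{m,n}=\infty$, there are $u_k\in C_c(\Z^N\setminus\Sigma)$ with
$u_k\to h$ pointwise and $Q(u_k)\to0$. For $(m,n)=(9,1)$, use the functions above
and $\gamma_9>1/2$. For $m\ge10$ and $n\le2$, use \eqref{prod}, $h\in\ell^2$ and
the recurrence of $\Z^n$. Hence $Q$ does not even control the value of $u$ at a
single point.
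\end{remark}

\section{Proof of Theorem~\ref{T2}}\label{S4}

Call a sequence $u_k\in C_c(\Z^N\setminus\Sigma)$ \emph{vanishing} (for the
exponent $q$) if $\|u_k\|_q=1$, $Q(u_k)$ is bounded and $\|u_k\|_\infty\to0$.

\subsection{Compactness}

\begin{proposition}\label{comp}
Let $m\ne2$, $N\ge4$ and $q_{m,n}\le q<\infty$. If $\kb_{m,n}(q)$ is not
attained, then it has a vanishing minimizing sequence.
\end{proposition}

\begin{proof}
Write $\kappa=\kb_{m,n}(q)$ and take a minimizing sequence $u_k\ge0$ with
$\|u_k\|_q=1$. The quadratic form
$\phi\mapsto Q(\phi)-\kappa\langle u_k^{q-1},\phi\rangle^2$ is nonnegative by
H\"older's inequality, and its value at $u_k$ tends to zero. Since
$Q(\delta_z)\le2N$, the Cauchy--Schwarz inequality for this form yields
\begin{equation}\label{PS}
 \Dd u_k-c_m|y|^{-2}u_k-\kappa u_k^{q-1}\to0
 \quad\text{uniformly on }\Z^N\setminus\Sigma .
\end{equation}
Suppose that, along a subsequence, $u_k(x_k,y_k)\ge\delta>0$. After translating,
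$x_k=0$.

If $(y_k)$ has a bounded subsequence, then $u_k$ has a weak limit $u\ne0$ in
$\mathcal H$ with $\|u\|_q\le1$. By \eqref{PS},
$Q(u,\phi)=\kappa\langle u^{q-1},\phi\rangle$ for $\phi\in\mathcal H$. Hence
$\kappa\|u\|_q^2\le Q(u)=\kappa\|u\|_q^q$. So $\|u\|_q=1$ and $u$ is extremal,
contrary to the hypothesis.

If $|y_k|\to\infty$, a subsequence of $u_k(\cdot+(0,y_k))$ converges pointwise to
some $u\ne0$ with $\|u\|_q\le1$ and $\Dd u=\kappa u^{q-1}$ on $\Z^N$. The
solution $\tilde u\in D^{1,2}(\Z^N)$ of $\Dd\tilde u=\kappa u^{q-1}\in\ell^{q'}$
equals $u$, because the difference is harmonic and lies in $\ell^q$. Thus
$\Sb_N(q)\|u\|_q^2\le\|Du\|_2^2=\kappa\|u\|_q^q$. As $\kappa\le\Sb_N(q)$, this
gives $\|u\|_q=1$.

We now argue as in \cite[Lemmas~4.1 and 4.2]{JS}. The proof of the first of these
lemmas shows that a solution $u\in\ell^{2^*}$ of $\Dd u=au$ with
$a\in\ell^{N/2}$ belongs to $\ell^s$ for all $s>N/(N-2)$. This applies here
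because $q\ge2^*$. Since $N\ge4$, H\"older's inequality shows that
$A(R)=\sum_{|z|\le R}u^2$ is $O(R^\varepsilon)$ for every $\varepsilon>0$. Let
$\chi=\min\{1,(2-|z|/R)_+\}$, with $R$ a large integer. Testing the equation with
$\chi^2u$ and using H\"older's inequality, we find
\[
 \|D(\chi u)\|_2^2\le\kappa\|\chi u\|_q^2+CR^{-2}\bigl(A(3R)-A(R/2)\bigr).
\]
On the other hand, \eqref{HSM} for the translate of $\chi u$ by $(0,3Re_1)$ gives
\[
 \|D(\chi u)\|_2^2\ge\kappa\|\chi u\|_q^2+\frac{c_mA(R)}{16R^2}.
\]
Since $c_m>0$, it follows that $A(3R)\ge(1+c)A(R/2)$ for all large $R$. This
contradicts the growth bound on $A$. Hence $\|u_k\|_\infty\to0$.
\end{proof}

\subsection{Vanishing sequences for $q=2^*$}
Here $m\ne2$ and $q_{m,n}=2^*$. Equivalently, $m\ne2$ and $\gamma<n/N$, and then
$2\alpha<m$ and $2^*\alpha<m$. Define
\[
 K_{m,n}=\inf_F\frac{\int|Y|^{-2\alpha}|\nabla F|^2}
 {\bigl(\int|Y|^{-2^*\alpha}|F|^{2^*}\bigr)^{2/2^*}},
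\]
where $F\ne0$ is Lipschitz with compact support. This number is positive
\cite[Lemma~3.10]{JS}. If $m\le8$, then $\alpha=\nu$ and $\{Y=0\}$ has zero
capacity for the weight $|Y|^{2-m}$. The substitution $U=|Y|^{-\nu}F$ then shows
that $K_{m,n}=\kappa_{m,n}$.

\begin{proposition}\label{van}
Every vanishing sequence for the exponent $2^*$ satisfies
$\liminf Q(u_k)\ge K_{m,n}$.
\end{proposition}

\begin{proof}
Choose $2<s<2^*$ with $n(\frac12-\frac1s)>\gamma$. By Theorem~\ref{T1},
$\|u_k/|y|\|_s$ is bounded. Since $\|u_k\|_\infty\to0$, we obtain
\begin{equation}\label{esc}
 \sum_{|y|\le R}|u_k|^{2^*}\to0\qquad\text{for every fixed }R .
\end{equation}
Let $v_k=u_k/h$, and let $F_k$ be its multilinear interpolant on the unit cubes
that do not meet $\Sigma$. By Jensen's inequality, the integral of
$|\partial_iF_k|^2$ over a cube is at most the mean of the squared differences
of $v_k$ along the edges of that cube in direction $i$. Given $\varepsilon>0$,
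Lemmas~\ref{gs} and \ref{asym} thus provide $R$ such that
\begin{equation}\label{en}
 \int_{|Y|>R}|Y|^{-2\alpha}|\nabla F_k|^2\le(1+\varepsilon)Q(u_k).
\end{equation}
Let $\tilde v_k$ equal $v_k(z)$ on $z+[0,1)^N$. On a cube meeting $\{|Y|>R\}$,
the function $|Y|^{-\alpha}|F_k-\tilde v_k|$ is at most $C\|u_k\|_\infty$. Its
square is also at most $C$ times the contribution of the edges of that cube to
$\mathcal E(v_k)$. Therefore
\[
 \int_{|Y|>R}|Y|^{-2^*\alpha}|F_k-\tilde v_k|^{2^*}
 \le C\|u_k\|_\infty^{2^*-2}Q(u_k)\to0 .
\]
With \eqref{esc} and Lemma~\ref{asym}, this gives
\begin{equation}\label{mass}
 \int_{|Y|>R'}|Y|^{-2^*\alpha}|F_k|^{2^*}\to1\qquad\text{for every fixed }R'\ge R.
\end{equation}

It remains to fill in the region near $Y=0$ at small cost. Fix an integer $L$.
For some $\rho=\rho_k\in\{R,2R,\dots,2^{L-1}R\}$, the shell $\rho<|Y|<2\rho$
contributes at most $(1+\varepsilon)Q(u_k)/L$ to \eqref{en}. Let $\bar F_k(X)$ be
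the mean of $F_k(X,\cdot)$ over this shell, and put
\[
 G_k=\eta_\rho(Y)\bar F_k+(1-\eta_\rho(Y))F_k .
\]
We use the Poincar\'e and Jensen inequalities on the shell, and the bound
$\int_{|Y|<2\rho}|Y|^{-2\alpha}dY\le C\rho^{m-2\alpha}$. They show that the
weighted energy of $G_k$ in $\{|Y|<2\rho\}$ is at most $C$ times that of $F_k$ in
the shell, with $C$ independent of $\rho$. Hence
\[
 \int|Y|^{-2\alpha}|\nabla G_k|^2\le(1+\varepsilon)(1+C/L)Q(u_k).
\]
As $G_k=F_k$ for $|Y|>2^LR$, \eqref{mass} yields
$K_{m,n}\le(1+\varepsilon)(1+C/L)\liminf Q(u_k)$. Let $L\to\infty$ and
$\varepsilon\to0$.
\end{proof}

\begin{corollary}\label{dich}
Let $m\ne2$, $N\ge4$ and $q_{m,n}=2^*$. If $\kb_{m,n}<K_{m,n}$, then $\kb_{m,n}$
is attained. If $m\le8$, then $\kb_{m,n}\le\kappa_{m,n}$.
\end{corollary}

\begin{proof}
The first claim combines Propositions~\ref{comp} and \ref{van}. For the second,
test \eqref{HSM} with $U(\cdot/R)$, where $U$ is smooth and compactly supported
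in $\{Y\ne0\}$, and let $R\to\infty$.
\end{proof}

\subsection{Lower bounds for the Euclidean constants}

\begin{lemma}\label{m1}
If $n\ge3$, then $\kappa_{1,n}\ge\sqrt{2/\pi}\,S_N>2N$.
\end{lemma}

\begin{proof}
We use the heat kernel, as in \cite{BFL}. For $-\partial_Y^2-1/(4Y^2)$ on the
half-line it is
\[
 (4\pi t)^{-1/2}e^{-(Y-Y')^2/4t}\cdot\sqrt{2\pi\zeta}\,e^{-\zeta}I_0(\zeta),
 \qquad \zeta=\frac{YY'}{2t}.
\]
The numbers $w_j=(2j+1)\binom{2j}{j}^216^{-j}$ decrease from $w_0=1$. Hence
\[
 I_0(\zeta)^2=\sum_{j\ge0}w_j\frac{(2\zeta)^{2j}}{(2j+1)!}
 \le\frac{\sinh2\zeta}{2\zeta}\le\frac{e^{2\zeta}}{4\zeta}.
\]
So the kernel is at most $\sqrt{\pi/2}$ times the free heat kernel. Multiply by
the heat kernel of $\R^n$ and integrate in $t$. The Green function of
$-\Delta-1/(4Y^2)$ on the half-space is then at most $\sqrt{\pi/2}$ times that of
$-\Delta$ on $\R^N$. The $L^{(2^*)'}\to L^{2^*}$ norms of the two Green operators
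are $\kappa_{1,n}^{-1}$ and $S_N^{-1}$. This gives the first inequality, and
\eqref{SN} gives the second.
\end{proof}

\begin{lemma}\label{m38}
We have $\kappa_{3,1}=\pi$. If $3\le m\le8$ and $n\ge n_m$, then
$\kappa_{m,n}>T_m(n)$.
\end{lemma}

\begin{proof}
Let $\omega=|\mathbb S^{m-1}|$, $d=m-2$ and $s=2d/(N-2)$. By Steiner
symmetrization in $Y$, it suffices to consider $U=r^{-\nu}v(X,r)$ with $r=|Y|$.
Regarding $v$ as a function on $\R^n\times\R^2$, we find
\[
 \kappa_{m,n}=\Bigl(\frac{\omega}{2\pi}\Bigr)^{2/N}
 \inf_v\frac{\int|\nabla v|^2}{\bigl(\int r^{-s}|v|^{2^*}\bigr)^{2/2^*}} .
\]
The infimum is over $0\ne v\in D^{1,2}(\R^{n+2})$ radial in the second variable,
since $\{r=0\}$ has zero capacity. For $(m,n)=(3,1)$ we have $s=1$, so
$\kappa_{3,1}=\sqrt2M_1=\pi$.

For $n\ge d$ we have $s\le1$ and $2^*=(1-s)(2+\frac4n)+s(2+\frac2n)$. H\"older's
inequality, the Sobolev inequality on $\R^{n+2}$ and \eqref{MFS} give
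\[
 \kappa_{m,n}^N\ge\Bigl(\frac{\omega}{2\pi}\Bigr)^2
 S_{n+2}^{(n-d)(n+2)/n}M_n^{2d(n+1)/n}
 =\Bigl(\frac{\omega\,\Omega_n}{2\pi}\Bigr)^2\Bigl(\frac n2\Bigr)^N
 \Bigl(\frac{n+2}2\Bigr)^{(n-d)(n+2)/n}.
\]
By \eqref{stir}, $\kappa_{m,n}\ge L_m(n):=\frac{\pi en}{2}e^{-f_m(n)/N}$, where
\[
 f_m(n)=d\Bigl[\log(\pi e)+\Bigl(1+\frac2n\Bigr)\log\Bigl(1+\frac n2\Bigr)\Bigr]
 -\log\frac{\omega^2}{2\pi^2}.
\]
In the following table, $f_m$ and $L_m$ are rounded down and $T_m$ is rounded up.
\[
\begin{array}{c|cccccc}
 m&3&4&5&6&7&8\\\hline
 n_m&4&9&14&20&26&33\\
 \omega^2/2\pi^2&8&2\pi^2&32\pi^2/9&\pi^4/2&128\pi^4/225&\pi^6/18\\
 f_m(n_m)&1.71&5.47&10.00&15.24&20.91&27.10\\
 L_m(n_m)&13.37&25.22&35.30&47.51&58.89&72.74\\
 T_m(n_m)&12.83&24.04&34.78&47.02&58.77&72.02
\end{array}
\]
Thus $L_m(n_m)>T_m(n_m)$. From $\frac{n}{n+2}\le\log(1+\frac n2)\le\frac n2$ we
get $0\le f_m'(n)\le d/(n+2)$. For $n\ge n_m$ it follows that
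$Nf_m'(n)\le3d/2<f_m(n)$, so $L_m(n)/n$ is increasing. On the other hand,
$T_m(n)/n$ is decreasing, because $c_m<2m-1$.
\end{proof}

\begin{lemma}\label{m9}
For all sufficiently large $n$, $K_{9,n}>2N$.
\end{lemma}

\begin{proof}
Let $n=14+l$ with $l\ge3$, so that $N=23+l$. Write points of $\R^N$ as
$(X',Z)\in\R^l\times\R^{23}$, where $Z$ includes $Y$. Given $F$, put
$U=|Y|^{-\alpha}F$ and
\[
 g(X')=\int|Y|^{-2\alpha}|\nabla_ZF|^2\,dZ,\qquad f(X')=\|U(X',\cdot)\|_2 .
\]
H\"older's inequality between $L^2$ and $L^{46/21}$, followed by the definition
of $K_{9,14}$, gives
\[
 \int|U|^{2^*}dZ\le(g/K_{9,14})^{23/(N-2)}f^{2l/(N-2)} .
\]
Integrate in $X'$, and apply H\"older's inequality and the Sobolev inequality on
$\R^l$:
\[
 \|U\|_{2^*}^2\le\Bigl(K_{9,14}^{-1}\int g\Bigr)^{23/N}
 \Bigl(S_l^{-1}\int|\nabla f|^2\Bigr)^{l/N}.
\]
Both integrals are at most $\int|Y|^{-2\alpha}|\nabla F|^2$. Hence
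$K_{9,n}\ge K_{9,14}^{23/N}S_l^{l/N}$. By \eqref{stir},
$\liminf_{n\to\infty}K_{9,n}/N\ge\pi e/2>2$.
\end{proof}

\subsection{The case $m\ge10$}

\begin{proposition}\label{m10}
Let $m\ge10$, $n\ge3$ and $q=2n/(n-2)$. Then $\kb_{m,n}(q)$ is attained.
\end{proposition}

\begin{proof}
Since $\gamma>1$, we have $h\in\ell^2(\Z^m)$. Put $\beta=\|h\|_2^2/\|h\|_q^2$.
Letting $R\to\infty$ in \eqref{prod} gives $\kb_{m,n}(q)\le\beta\Sb_n$. Also
$\Sb_n\le2n-1<S_n$ by \eqref{test} and \eqref{SN}. By Proposition~\ref{comp}, it
suffices to show that every vanishing sequence $u_k=hv_k$ satisfies
$\liminf Q(u_k)\ge\beta S_n$.

Use the notation of Section~\ref{S3} for $u_k$, with $b=0$, $\theta=1/n$ and
$\tau=1-m/n$. Since $q>2^*$, \eqref{osc} for the exponent $2^*$ gives
\[
 \sum_j\|h(v_k-a_j)\|_{\ell^q(\mathcal C_j)}^q
 \le C\|u_k\|_\infty^{q-2^*}\sum_jE_j^{2^*/2}\to0 .
\]
By \eqref{avg} and the Sobolev inequality on $\Z^n$,
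$\|ha_j\|_{\ell^q(\mathcal C_j)}^2\le C4^{-jm/n}E_j$. Therefore, with
$B=\{0<|y|_\infty\le2^J\}$,
\[
 \limsup_k\|u_k\|_{\ell^q(\{y\notin B\})}\le C2^{-Jm/n}.
\]
Fix $J$ and let $g_k(x)=\sum_{y\in B}h(y)^2v_k(x,y)/\|h\|_{\ell^2(B)}^2$. Since
$B$ is finite and connected, $v_k(\cdot,y)-g_k$ is bounded in $\ell^2(\Z^n)$ for
each $y\in B$. It tends to zero uniformly, and hence in $\ell^q$. Thus
\[
 \|h\|_q\liminf_k\|g_k\|_q\ge1-C2^{-Jm/n}.
\]
By Lemma~\ref{gs} and Jensen's inequality,
$Q(u_k)\ge\|h\|_{\ell^2(B)}^2\|Dg_k\|_2^2$. Finally $\|g_k\|_\infty\to0$, so
multilinear interpolation on $\R^n$, as in the proof of Proposition~\ref{van},
gives $\|Dg_k\|_2^2\ge S_n\|g_k\|_q^2-o(1)$. Let $k\to\infty$ and then
$J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(i) If $m=2$, then $Q(u)=\|Du\|_2^2$ and $\kb_{2,n}(q)=\Sb_N(q)$. An extremal
$u\ge0$ would be extremal for $\Sb_N(q)$, and hence superharmonic on all of
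$\Z^N$. It vanishes on $\Sigma$, so $u=0$, which is absurd.

Let $(m,n)=(1,2)$. By \cite[Proposition~4.6]{JS}, the Green function $G_+$ of $Q$
on the half-space is positive and pointwise strictly smaller than the Green
function $G$ of $\Z^3$. If $u\ge0$ is extremal with $\|u\|_q=1$, then
$f=u^{q-1}\in\ell^{q'}\subset\ell^{6/5}$ and $u=\kb_{1,2}(q)G_+f$. This leads to
the contradiction
\[
 1=\kb_{1,2}(q)\langle f,G_+f\rangle<\kb_{1,2}(q)\langle f,Gf\rangle
 \le\kb_{1,2}(q)/\Sb_3(q)\le1 .
\]

(ii) Here $m\ne2$ and $N\ge4$. By Corollary~\ref{C1}, a vanishing sequence would
be bounded in $\ell^{q_{m,n}}$, and would therefore tend to zero in $\ell^q$.
So none exists, and Proposition~\ref{comp} applies.

(iii) For $m\le9$, combine Corollary~\ref{dich}, \eqref{test} and
Lemmas~\ref{m1}--\ref{m9}. For $m\ge10$, use Proposition~\ref{m10}.
\end{proof}

\section{The case $(m,n)=(3,1)$}\label{S5}

Let $w(y)=1/(4|y|^2)$ for $y\ne0$, and $w(0)=0$. In this section, a function on
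a lattice is identified with the function that is constant on each unit cube
$\square_z$ centered at a lattice point $z$.

\subsection{Spline interpolation}
Let $\chi$ be the characteristic function of $[-\frac12,\frac12]$ and
$B=\chi*\chi*\chi$. For $\phi\in C_c(\Z^4)$ set
\[
 U(Z)=\sum_z\phi(z)\prod_{i=1}^4B(Z_i-z_i),\qquad
 \bar\phi(z)=\int_{\square_z}U .
\]

\begin{lemma}\label{spline}
If $\phi\in C_c(\Z^4\setminus\Sigma)$ and $W:\Z^4\to[0,6)$, then
\[
 \|D\phi\|_2^2-\sum W\phi^2\ge
 \int|\nabla U|^2-\int\Bigl(W+\frac{W^2}{6-W}\Bigr)U^2+6\bar\phi(0)^2 .
\]
\end{lemma}

\begin{proof}
Put $\lambda_i=2-2\cos\xi_i$, $\lambda=\sum_i\lambda_i$ and
$\mu=\prod_i(1-\lambda_i/6)$. The function $B*\chi$ takes the values
$\frac16,\frac23,\frac16$ at $-1,0,1$ and vanishes at the other integers. Hence
$\phi\mapsto\bar\phi$ is the Fourier multiplier $\mu$.

In one variable, the integer translates of $\chi*\chi$ have a Gram matrix with
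symbol $1-\lambda_i/6$. The Gram matrix of the translates of $B$ is smaller,
because convolution with $\chi$ is an $L^2$ contraction. Also $B'$ is the
difference of two translates of $\chi*\chi$ at distance one. Taking tensor
products, we see that $\int|\nabla U|^2$ is at most the quadratic form of $\phi$
with symbol $\lambda\mu$. Since $0\le6(1-\mu)\le\lambda$, we have
$\lambda\mu+6(1-\mu)^2\le\lambda$. Therefore
\[
 \|D\phi\|_2^2\ge\int|\nabla U|^2+6\|\phi-\bar\phi\|_2^2 .
\]
At $z\ne0$ we use $6(\phi-\bar\phi)^2-W\phi^2\ge-\frac{6W}{6-W}\bar\phi^2$ and
$\bar\phi(z)^2\le\int_{\square_z}U^2$. At $z=0$ we use $\phi(0)=0$.
\end{proof}

\subsection{A one-sided Euclidean inequality}

\begin{lemma}\label{one}
Let $U\ge0$ be Lipschitz with compact support on $\R\times\R^3$, and radial in
$Y$. With $r=|Y|$,
\[
 \int\Bigl[U_X^2+\Bigl(U_r+\frac{U}{2r}\Bigr)_-^2\Bigr]\ge\pi\|U\|_4^2 .
\]
\end{lemma}

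\begin{proof}
After a cutoff, we may assume that $U=0$ near $r=0$. Regard $v=\sqrt r\,U$ as a
function on $\R\times\R^2$. The left side is $2\int[v_X^2+(v_r)_-^2]$, and
$\|U\|_4^4=2\int v^4/r$. Let $v^\#$ be the Steiner symmetrization of $v$ in
$\R^2$. Then $\int(v_X^\#)^2\le\int v_X^2$ and $\int(v^\#)^4/r\ge\int v^4/r$. By
\eqref{MFS} with $M_1=\pi/\sqrt2$, it remains to prove that for each fixed $X$
\[
 \int_0^\infty(v_r^\#)^2\,r\,dr\le\int_0^\infty(v_r)_-^2\,r\,dr .
\]
By approximation in $H^1$ and lower semicontinuity, we may take $v$ piecewise
linear in $r$. For all but finitely many $t\in(0,\max v)$, the set $\{v=t\}$
consists of points $r_1<\dots<r_l$ at which $v_r\ne0$, and $v_r(r_l)<0$. The
radius $\rho(t)$ of the disc $\{v^\#>t\}$ satisfies
\[
 \rho\le r_l,\qquad
 \rho|\rho'|=\sum_i\frac{r_i}{|v_r(r_i)|}\ge\frac{r_l}{|v_r(r_l)|}.
\]
Hence
\[
 \int(v_r^\#)^2\,r\,dr=\int\frac{\rho^2}{\rho|\rho'|}\,dt
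 \le\int r_l|v_r(r_l)|\,dt\le\int(v_r)_-^2\,r\,dr.\qedhere
\]
\end{proof}

\subsection{Absorbing the discretization error}

\begin{lemma}\label{fibre}
Let $V:\Z^3\to[0,1]$ satisfy $V(0)=0$ and $\|V\|_2\le\pi$. Put $W=w+V$ and
$P=w+W^2/(6-W)$. If $f\ge0$ is Lipschitz with compact support on $\R^3$, and
$f^*$ is its symmetric decreasing rearrangement, then
\[
 \int|\nabla f|^2-\int Pf^2\ge\int\Bigl(f^*_r+\frac{f^*}{2r}\Bigr)_-^2 .
\]
\end{lemma}

\begin{proof}
Let $\beta(r)=\min\{2r^2/9,1/2\}$ and
\[
 P_0=\frac{r\beta'+\beta-\beta^2}{r^2}=
 \begin{cases}\frac23-\frac{4r^2}{81},&r<\frac32,\\[2pt]
 \frac1{4r^2},&r>\frac32 .\end{cases}
\]
Let $B_r$ be the ball of radius $r$ about the origin. We claim that
\begin{equation}\label{maj}
 \int_AP\le\int_{B_r}P_0\qquad\text{whenever }|A|\le|B_r| .
\end{equation}
For $r\le3/2$, the mean of $P_0$ over $B_r$ is at least $3/5$. Since $W\le5/4$,
we have $P\le\frac14+\frac{25}{76}<\frac35$, and \eqref{maj} follows.

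Let $r\ge3/2$, so that $\int_{B_r}P_0=\pi r+6\pi/5$. As $P=0$ on $\square_0$, we
may assume that $A\cap\square_0=\emptyset$. Let
$\bar w(y)=\int_{\square_y}(4|Y|^2)^{-1}dY$. Then $\bar w(0)\ge\pi/2$, because
$B_{1/2}\subset\square_0$. Moreover
$\int_{A\cup\square_0}\bar w=\int g/(4|Y|^2)$ for some $0\le g\le1$ with
$\int g\le|B_r|+1$. This integral is at most $\pi r+1/9$. Hence
\[
 \int_A\bar w\le\pi r+\frac19-\frac\pi2 .
\]
The mean of $|Y|^2$ over $\square_y$ is $|y|^2+1/4$. So Jensen's inequality gives
$\bar w\ge(4|y|^2+1)^{-1}\ge w-w^2$ for $y\ne0$. Applied to $|Y|^{-4}$ on the
cubes with $|y|_\infty\ge2$, it also gives
\[
 \sum_{y\ne0}|y|^{-4}\le6+\frac{12}4+\frac89
 +\Bigl(\frac{17}{16}\Bigr)^2\int_{|Y|>3/2}\frac{dY}{|Y|^4}<20 .
\]
Thus $\|w\|_2^2<5/4$ and $\|W\|_2<\pi+\sqrt5/2$. Altogether,
\[
 \int_AP-\pi r\le\frac19-\frac\pi2+\frac54
 +\frac4{19}\Bigl(\pi+\frac{\sqrt5}2\Bigr)^2<3.62<\frac{6\pi}5,
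\]
which proves \eqref{maj}.

Applying \eqref{maj} to the level sets of $f$ gives
$\int Pf^2\le\int P_0(f^*)^2$. The P\'olya--Szeg\H o inequality and integration
by parts now yield
\[
 \int|\nabla f|^2-\int Pf^2\ge\int\bigl[(f_r^*)^2-P_0(f^*)^2\bigr]
 =\int\Bigl(f_r^*+\frac{\beta f^*}{r}\Bigr)^2 .
\]
The lemma follows because $\beta\le1/2$ and $f^*\ge0$.
\end{proof}

\begin{proposition}\label{pot}
Let $V:\Z^4\to[0,1]$ vanish on $\Sigma$ and satisfy $\|V\|_2\le\pi$. Then every
nonnegative $\phi\in C_c(\Z^4\setminus\Sigma)$ satisfies
\[
 Q(\phi)\ge\sum V\phi^2+6\Bigl(\frac4{81}\Bigr)^2\phi(0,e_1)^2 .
\]
\end{proposition}

\begin{proof}
Let $W=w+V$ and $P=w+W^2/(6-W)$. Let $U\ge0$ be the spline of $\phi$, and let
$U^*$ be its Steiner symmetrization in $Y$. Apply Lemma~\ref{fibre} for each $X$,
then $\|U_X^*\|_2\le\|U_X\|_2$, Lemma~\ref{one} and the Cauchy--Schwarz
inequality. We obtain
\[
 \int|\nabla U|^2-\int PU^2\ge\pi\|U^*\|_4^2=\pi\|U\|_4^2\ge\int VU^2 .
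\]
Now use Lemma~\ref{spline} and
$\bar\phi(0)\ge\frac16(\frac23)^3\phi(0,e_1)$.
\end{proof}

\subsection{An a priori bound and the conclusion}
By Corollary~\ref{dich} and Lemma~\ref{m38}, $\kb_{3,1}\le\pi$.

\begin{lemma}\label{apriori}
If $u\ge0$ attains $\kb_{3,1}$ and $\|u\|_4=1$, then $\pi u^2\le1$.
\end{lemma}

\begin{proof}
Let $M=u(z_0)=\max u$, $s=\pi M^2\le\pi$ and $t=31/4-s>4.6$. Off $\Sigma$ we have
$\Dd u=(w+\kb_{3,1}u^2)u\le(\frac14+s)u$. Hence
\[
 \sum_{z'\sim z}u(z')\ge t\,u(z)\qquad\text{for all }z\in\Z^4 .
\]
The sum of $u^4$ over the eight neighbors of $z_0$ is therefore at least
$t^4M^4/512$. Applying the inequality twice gives
\[
 \sum_{i,\pm}u(z_0\pm2e_i)+2\sum_{i<j,\,\pm,\pm}u(z_0\pm e_i\pm e_j)\ge(t^2-8)M .
\]
The coefficients on the left have $\ell^{4/3}$ norm
$(8+24\cdot2^{4/3})^{3/4}<24$. By H\"older's inequality and $\|u\|_4=1$,
\[
 1\ge M^4F(t),\qquad F(t):=1+\frac{t^4}{512}+\Bigl(\frac{t^2-8}{24}\Bigr)^4 .
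\]
That is, $s\le\pi F(31/4-s)^{-1/2}$. Since $F$ is increasing for $t\ge4.6$, each
upper bound for $s$ produces a new one:
\[
\begin{array}{c|cccccc}
 \text{if }s\le&3.15&2.25&1.7&1.35&1.15&1.05\\\hline
 \text{then }F\ge&1.96&3.5&5.6&7.8&9.5&10.5\\
 \text{and }s\le&2.25&1.7&1.35&1.15&1.05&1
\end{array}
\]
The last column proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Suppose that $u\ge0$ attains $\kb_{3,1}$ and $\|u\|_4=1$. Since $u$ is
superharmonic on the connected set $\Z^4\setminus\Sigma$, it is positive there.
By Lemma~\ref{apriori}, Proposition~\ref{pot} applies to $V=\pi u^2$. Choose
$\phi_k\in C_c(\Z^4\setminus\Sigma)$ converging to $u$ in $\mathcal H$, and apply
the proposition to $|\phi_k|$. In the limit,
\[
 \kb_{3,1}=Q(u)\ge\pi\sum u^4+6\Bigl(\frac4{81}\Bigr)^2u(0,e_1)^2>\pi,
\]
which is impossible. So $\kb_{3,1}$ is not attained. Corollary~\ref{dich} then
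forces $\kb_{3,1}=\kappa_{3,1}=\pi$. Nonattainment also shows that the inequality
in the theorem is strict.
\end{proof}

\end{document}
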